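\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\ca}{\mathfrak t}
\newcommand{\nil}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\U}{\widehat U}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Quantized Enveloping Algebras Without Deforming Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a quantized universal enveloping algebra is always
isomorphic, as an associative algebra, to the enveloping algebra of some
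Lie algebra over $\C[[h]]$. We prove that it is so when the classical Lie
algebra has dimension at most two, and construct a counterexample in every
dimension from three on. We also show that the failure can be forced by the
classical limit: if $\g$ is semisimple, the standard Lie bialgebra structure
on a Borel subalgebra has a quantization of enveloping type if and only if
all simple factors of $\g$ are $sl(2)$. In particular, the
Drinfel'd--Jimbo Borel algebra of a simple Lie algebra of rank at least two
is not an enveloping algebra.
\end{abstract}

\section{Introduction}

Many quantum groups differ from classical enveloping algebras only through
their coproduct. As associative algebras they can be brought back to
classical form by a formal change of generators, called a deforming map in
Ref.~\cite{CZ}. Their representation theory is then that of a Lie algebra.

The simplest instance is the Hopf algebra with generators $X,Y$ and
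\begin{equation}
[X,Y]=\frac{e^{hY}-1}{h},\qquad
\Delta X=X\ot e^{hY}+1\ot X,\qquad \Delta Y=Y\ot1+1\ot Y .
\end{equation}
Its defining relation is not linear, but the new generator
\begin{equation}
X':=X\,\frac{hY}{e^{hY}-1}
\label{toy}
\end{equation}
satisfies $[X',Y]=Y$.

In general, let $A$ be a quantized universal enveloping (QUE) algebra. By a
{\it deforming map} we shall mean an isomorphism of $\C[[h]]$-algebras
\begin{equation}
A\longrightarrow \U L ,
\end{equation}
where $L$ is a Lie algebra over $\C[[h]]$, free of finite rank, and $\U L$ is
the $h$-adic completion of its enveloping algebra. The structure constants
of $L$ may depend on $h$. The map need not respect coproducts, and no
condition is imposed on its reduction modulo $h$. The question is whether
every QUE algebra has a deforming map.\footnote{We recall this question from
Drinfel'd's list of problems \cite{Dr3}. The attribution is from memory and
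has not been checked against the original wording.}

The answer is yes for deformations of semisimple Lie algebras, by the
Whitehead lemmas, and for quasitriangular QUE algebras, by Drinfel'd's
twisting theorems \cite{Dr1,Dr2}. Negative results are known for three
neighbouring problems. Poisson--Lie structures need not be linearizable
\cite{CGR}. The enveloping algebra of a rigid Lie algebra may have nontrivial
associative deformations \cite{BMP}. The closest result concerns connected
Hopf algebras over $\C$: those of Gelfand--Kirillov dimension at most four
are isomorphic, as algebras, to enveloping algebras \cite{Zh,WZZ}, whereas
Brown, Gilmartin and Zhang \cite{BGZ} found one of dimension five that is
not. A five-dimensional formal counterexample can presumably be extracted
from theirs, so we lay no stress on the bare negative answer.

These results do not locate the threshold in the formal setting, nor do
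they treat the quantum Borel algebras from which the Drinfel'd--Jimbo
quantum groups are built. Here we settle both points.
\begin{enumerate}
\item If a semisimple Lie algebra has a simple factor other than $sl(2)$,
then {\it no} quantization of its standard Borel Lie bialgebra has a
deforming map (Theorem~\ref{thm1}).
\item All QUE algebras of dimension $d$ have deforming maps if and only if
$d\le2$ (Theorem~\ref{thm2}). The threshold is thus three, and not five as
for connected Hopf algebras.
\end{enumerate}

In Section~\ref{prel} we introduce a filtration that every algebra
isomorphism preserves. In Section~\ref{gen} we find skew-primitive
generators in an arbitrary quantization of a Borel algebra. In
Section~\ref{bor} we show that, on the associated graded algebra, a
deforming map can only multiply each generator by an invertible function, as
in (\ref{toy}). The Serre relations rule this out.
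Section~\ref{low} deals with low dimensions, where the obstruction comes from
the spectrum of a Casimir element.

\section{Preliminaries and notation}
\label{prel}

\subsection{Quantizations of Lie bialgebras}

Put $R=\C[[h]]$ and $K=\C((h))$. An $R$-module is topologically free if it
has the form $V[[h]]$. Tensor products of such modules are $h$-adically
completed. A map between them is bijective as soon as it is bijective
modulo $h$. For a Lie algebra $L$ over $R$ we write $L_K=L\ot_RK$.

A QUE algebra of dimension $d$ is a topologically free Hopf algebra $A$ with
$A/hA=U\mathfrak l$, where $\mathfrak l$ is a complex Lie algebra of finite
dimension $d$. It is a quantization of the Lie bialgebra
$(\mathfrak l,\delta)$, where
$\delta=h^{-1}(\Delta-\Delta^{op})$ mod $h$. If $A\cong\U L$ as an algebra,
then $U\mathfrak l\cong U(L/hL)$. Comparing Gelfand--Kirillov dimensions, we
see that $L$ has rank $d$.

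We shall use two published theorems.

\medskip
\noindent{\bf (EK)} (Etingof--Kazhdan \cite{EK}.) There is an equivalence
$Q$ from the category of topologically free Lie bialgebras $(L,\delta_L)$
over $R$ with $\delta_L\equiv0$ mod $h$ to the category of QUE algebras (no
finiteness being assumed on either side). One has
$Q(L)/hQ(L)=U(L/hL)$ naturally in $L$, and the induced cobracket is
$h^{-1}\delta_L$ mod $h$. If $\delta_L=0$, then $Q(L)=\U L$ with its usual
coproduct.

\medskip
\noindent{\bf (LL)} (Leger--Luks \cite{LL}.) If $\bo$ is a Borel subalgebra
of a complex semisimple Lie algebra, then $H^j(\bo,\bo)=0$ for all $j\ge0$.

\subsection{The commutator filtration of an enveloping algebra}

Let $A$ be a topologically free $R$-algebra and $J$ the ideal generated by
all commutators. Call an ideal $I$ saturated if $ha\in I$ implies $a\in I$.
Put $J_0=A$, and for $s\geq1$ let $J_s$ be the smallest closed saturated
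ideal containing $J^s$. Every isomorphism of $R$-algebras preserves the
$J_s$. Filtrations by powers of an ideal are a standard tool in the
isomorphism problem for enveloping algebras; see e.g.\ Ref.~\cite{RU}.

Let $L$ be a Lie algebra over $R$, free of finite rank. Define
\begin{equation}
C^1=[L_K,L_K],\qquad C^{s+1}=[C^1,C^s],\qquad M_0=L,\qquad M_s=L\cap C^s .
\end{equation}
Then $[M_s,M_t]\subset M_{s+t}$, and the modules $M_s/M_{s+1}$ are free.
They form a graded Lie algebra $\ab\oplus\m$, where $\ab=L/M_1$ is abelian
and $\m=\bigoplus_{s\ge1}\m_s$, with $\m_s=M_s/M_{s+1}$.

\begin{lemma}\label{lem1}
In $\U L$ one has $J_sJ_t\subset J_{s+t}$, and
\begin{equation}
\gr\U L:=\bigoplus_{s\ge0}J_s/J_{s+1}
=\bigoplus_{s\ge0}(U\m)_s\ot\U\ab ,
\label{grU}
\end{equation}
with the multiplication induced from $U(\ab\oplus\m)$.
\end{lemma}

{\it Proof.} Choose an ordered basis of $L$ adapted to the chain $(M_s)$.
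Give each basis vector the weight $\sup\{s:\text{it lies in }M_s\}$, which
may be infinite, and put the vectors of weight $0$ last. The ordered
monomials are a topological basis of $\U L$. Let $F_s$ be the closed span of
those of total weight at least $s$.

Reordering a product never lowers the weight, so $F_sF_t\subset F_{s+t}$.
Each $F_s$ is a closed saturated ideal, and $\U L/F_1=\U\ab$ is commutative.
Hence $J_s\subset F_s$. Conversely, by induction on $s$, every element of
$M_s$ falls into $J^s$ after multiplication by a power of $h$. The same then
holds for every monomial of weight at least $s$. Therefore $F_s=J_s$, and
(\ref{grU}) follows from the Poincar\'e--Birkhoff--Witt (PBW) theorem.
$\Box$

\section{Generators of quantum Borel algebras}
\label{gen}

Let $\g$ be a complex semisimple Lie algebra and $\bo=\ca\oplus\nil$ a Borel
subalgebra. Denote the simple roots by $\alpha_i$, the simple root vectors by
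$e_i$ and the Cartan matrix by $(a_{ij})$, and put
$Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. Fix an invariant form with
$(\alpha_i,\alpha_i)>0$, and let $t_i\in\ca$ correspond to $\alpha_i$. The
standard cobracket on $\bo$ is
\begin{equation}
\delta(\ca)=0,\qquad\qquad \delta(e_i)=t_i\ot e_i-e_i\ot t_i .
\label{std}
\end{equation}
In this section and the next, $A$ is an {\it arbitrary} quantization of
$(\bo,\delta)$. We put $\cO=(S\ca)[[h]]$ and regard its elements as functions
of $\lambda\in\ca^*$, with coproduct
$(\Delta f)(\lambda,\mu)=f(\lambda+\mu)$.

\begin{lemma}\label{lem2}
The inclusion $S\ca\subset U\bo$ lifts to a Hopf algebra map $\cO\to A$.
\end{lemma}

{\it Proof.} By (EK) we may write $A=Q(L,h\delta')$, where $(L,\delta')$
reduces to $(\bo,\delta)$ modulo $h$. Since $H^2(\bo,\bo)=0$, we may assume
that $L=\bo[[h]]$ as a Lie algebra.

Let $D:L\to L$ be $\delta'$ followed by the bracket. Applying the bracket to
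the cocycle identity
\begin{equation}
\delta'([y,z])=y\cdot\delta'(z)-z\cdot\delta'(y)
\label{coc}
\end{equation}
shows that $D$ is a derivation. The same argument in the dual Lie bialgebra
shows that $D$ is a coderivation. Since $H^0(\bo,\bo)=H^1(\bo,\bo)=0$, we
have $D=\ad x$ for a unique $x\in\bo[[h]]$. By (\ref{std}), $x$ reduces to
the element $x_0\in\ca$ with $\alpha_i(x_0)=2(\alpha_i,\alpha_i)>0$. As
$\ad x_0$ is invertible on $\nil$, successive conjugations by $\exp\ad y$,
with $y\in h\nil[[h]]$, bring $x$ into $\ca[[h]]$. We assume this done. The
coderivation property reads $x\cdot\delta'=0$.

Decompose $\delta'=\sum_\mu\delta_\mu$ into weight components for the action
of $\ca$ on $\mathrm{Hom}(\bo,\Lambda^2\bo)[[h]]$. Each $\delta_\mu$ is a
cocycle, so (\ref{coc}) gives
\begin{equation}
\mu(H)\,\delta_\mu(z)=z\cdot\delta_\mu(H),\qquad H\in\ca,\quad z\in\bo .
\label{car}
\end{equation}
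Suppose that $\mu\ne0$ and $\delta_\mu\neq0$. By (\ref{car}), some
$\delta_\mu(H)$ is a nonzero vector of weight $\mu$ in
$(\Lambda^2\bo)[[h]]$. Hence $\mu\in Q_+$, and so $\mu(x)\neq0$. This
contradicts $x\cdot\delta'=0$.

Thus $\delta'$ has weight zero. Then $\delta'(H)$ lies in
$(\Lambda^2\ca)[[h]]$, and by (\ref{car}) it is annihilated by every $e_i$.
Its contraction with every $\alpha_i$ therefore vanishes, so
$\delta'(H)=0$. It follows that $\ca[[h]]$ is a Lie subbialgebra of $L$ with
zero bracket and cobracket. Apply $Q$ to its inclusion. $\Box$

\medskip
The normalization of generators in the next proof is of the kind used in
Ref.~\cite{EK6} to identify one particular quantization.

\begin{prop}\label{prop1}
The algebra $A$ is the completed direct sum of topologically free submodules
$A_\mu$, $\mu\in Q_+$, with $A_\mu/hA_\mu=(U\bo)_\mu$ and $A_0=\cO$. The
product and the coproduct respect this grading. There are lifts
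$E_i\in A_{\alpha_i}$ of the $e_i$ and grouplike elements $G_i\in\cO$ such
that
\begin{gather}
fE_i=E_i\,\tau_i(f)\qquad(f\in\cO),\label{shift}\\
\Delta E_i=E_i\ot1+G_i\ot E_i,\qquad\qquad G_iE_j=q_{ij}E_jG_i .\label{skew}
\end{gather}
Here $\tau_i$ is the translation by an element of $\alpha_i+h\ca^*[[h]]$,
and $q_{ij}\in R$ satisfies $q_{ij}=1+h(\alpha_i,\alpha_j)+O(h^2)$.
\end{prop}

{\it Proof.} By Lemma~\ref{lem2}, $\ca$ acts on $A$ through commutators with
commuting primitive elements. The $\ca$-module $A/h^NA$ is an iterated
extension of $N$ copies of $U\bo$. It is therefore the direct sum of its
generalized weight spaces, with weights in $Q_+$. Passing to the limit in
$N$ defines the $A_\mu$. The product and the coproduct are
$\ca$-equivariant, so they respect the grading. The map $\cO\to A_0$ is
bijective modulo $h$, hence bijective.

Choose a lift $E\in A_{\alpha_i}$ of $e_i$. It is a basis of the right
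$\cO$-module $A_{\alpha_i}$, so (\ref{shift}) defines an algebra
endomorphism $\tau_i$ of $\cO$. The grading also gives
\[
\Delta E=(E\ot1)\,u+(1\ot E)\,v,\qquad u,v\in1+h(\cO\ot\cO).
\]
Apply $\Delta$ to $HE=E\tau_i(H)$, for $H\in\ca$, and compare the
coefficients of $E\ot1$. We find
$\Delta\tau_i(H)=\tau_i(H)\ot1+1\ot H$. Applying the counit in the first
factor shows that $\tau_i(H)-H\in R$. So $\tau_i$ is a translation, and
modulo $h$ it is the translation by $\alpha_i$.

Coassociativity is equivalent to
\begin{align*}
u(\lambda,\mu)\,u(\lambda+\mu,\nu)&=u(\lambda,\mu+\nu),\\
v(\lambda,\mu)\,u(\lambda+\mu,\nu)&=u(\mu,\nu)\,v(\lambda,\mu+\nu),\\
v(\lambda+\mu,\nu)&=v(\mu,\nu)\,v(\lambda,\mu+\nu).
\end{align*}
Put $w(\mu)=u(0,\mu)$. The first equation gives
$u(\mu,\nu)=w(\mu+\nu)/w(\mu)$. Replacing $E$ by $E_i:=Ew^{-1}$ therefore
makes $u=1$. The second equation now says that $v=G_i\ot1$, and the third
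that $G_i$ is grouplike. Hence $\log G_i\in h\ca[[h]]$, and (\ref{std})
gives $\log G_i=ht_i+O(h^2)$. The last relation in (\ref{skew}) follows from
(\ref{shift}). $\Box$

\medskip
We record two bases for later use. Since
$(U\bo)_\mu=(U\nil)_\mu\ot S\ca$, a family of words in the $E_l$ is a basis
of the right $\cO$-module $A_\mu$ whenever the same words in the $e_l$ form
a basis of $(U\nil)_\mu$.

Fix $i\ne j$ and put $n=1-a_{ij}$. The weight $\alpha_j+s\alpha_i$ is a root
exactly for $0\le s\le n-1$. By PBW, the weight spaces of $U\nil$ of weights
$\alpha_j+(n-1)\alpha_i$ and $\alpha_j+n\alpha_i$ both have dimension $n$.
Set
\begin{equation}
w_s=E_i^{\,n-1-s}E_jE_i^{\,s},\qquad\qquad m_r=E_i^{\,n-r}E_jE_i^{\,r}.
\end{equation}
Modulo $h$, the Serre relation expresses $m_0$ through $m_1,\dots,m_n$.
Consequently
\begin{equation}
\begin{aligned}
&w_0,\dots,w_{n-1}\ \text{ is an $\cO$-basis of }A_{\alpha_j+(n-1)\alpha_i},\\
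&m_1,\dots,m_n\ \text{ is an $\cO$-basis of }A_{\alpha_j+n\alpha_i}.
\end{aligned}
\label{bases}
\end{equation}

\section{Deforming maps: the Borel case}
\label{bor}

We first show that any deforming map, whatever its target, leads to a
substitution of a very restricted form.

\begin{prop}\label{prop2}
If $A$ has a deforming map, there are invertible $f_i\in\cO$ such that the
elements
\begin{equation}
x_i:=E_if_i
\label{ansatz}
\end{equation}
satisfy the classical Serre relations $(\ad x_i)^{1-a_{ij}}x_j=0$ for
$i\ne j$.
\end{prop}

{\it Proof.} The closed sum of the $A_\mu$ with $\mu$ of height at least $s$
is a closed saturated ideal. It contains $J^s$, because $A_0$ is
commutative. Conversely, $E_i\in J$, because $[H,E_i]$ is an invertible
multiple of $E_i$ for a suitable $H\in\ca$. This sum is therefore $J_s$, and
$\gr A=\bigoplus_\mu A_\mu$, graded by height.

By Lemma~\ref{lem1}, a deforming map $A\to\U L$ identifies this graded
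algebra with (\ref{grU}). In degrees $0$ and $1$ we obtain
\begin{equation}
\cO=\U\ab,\qquad\qquad \bigoplus_iE_i\cO=\m_1\ot\cO .
\end{equation}
We do not assume that $\ab$ consists of linear functions on $\ca^*$.

For $a\in\ab$, the operator $\ad a$ on $\m_1\ot\cO$ is right $\cO$-linear,
and in a basis of $\m_1$ its matrix has entries in $R$. By (\ref{shift}),
$E_i$ is an eigenvector with eigenvalue
\[
\beta_i(a)=\tau_i(a)-a\in\cO .
\]
This eigenvalue is algebraic over $K$. As $\cO$ is a domain of
characteristic zero, differentiating its minimal equation shows that all its
partial derivatives in $\lambda$ vanish. So $\beta_i(a)\in R$.

The $\tau_i$ are pairwise distinct modulo $h$, and $\ab$ generates
$\cO/h\cO$. We can thus choose $a$ so that the $\beta_i(a)$ are pairwise
distinct modulo $h$. The projection onto $E_i\cO$ is then a polynomial in
$\ad a$ with coefficients in $R$, so it preserves $\m_1$. The image of
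$\m_1$ under it is a free $R$-module of rank one. A generator $x_i$ of this
image satisfies $x_i\cO=E_i\cO$, and hence has the form (\ref{ansatz}).

Let $i\neq j$ and $n=1-a_{ij}$, and put $y_s=(\ad x_i)^sx_j\in\m_{s+1}$.
Suppose that $y_n\ne0$. Then $x_i,y_0,\dots,y_n$ are linearly independent in
$\m$. By PBW, the $n+1$ elements
\[
y_s\,x_i^{\,n-s},\qquad 0\le s\le n,
\]
are linearly independent over $R$ in $U\m$. By (\ref{grU}) they are also
independent over $\cO$. But they all lie in $A_{\alpha_j+n\alpha_i}$, which
has rank $n$ by (\ref{bases}). Hence $y_n=0$. $\Box$

\medskip
We can now prove the first of our two results.

\begin{theorem}\label{thm1}
Let $\bo$ be a Borel subalgebra of a complex semisimple Lie algebra $\g$,
with the standard cobracket (\ref{std}). Then $\bo$ has a quantization
admitting a deforming map if and only if all simple factors of $\g$ are
isomorphic to $sl(2)$.
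\end{theorem}

{\it Proof.} If all factors are $sl(2)$, then $\alpha_j(t_i)=0$ for $i\ne j$.
The algebra $(U\bo)[[h]]$, with $\ca$ primitive and
$\Delta e_i=e_i\ot1+e^{ht_i}\ot e_i$, is then a quantization of the required
kind.

Otherwise choose $i\ne j$ with $n=1-a_{ij}\ge2$. Suppose that a quantization
$A$ has a deforming map. Proposition~\ref{prop2} gives
\begin{equation}
\sum_{r=0}^n(-1)^r\binom nr\,x_i^{\,n-r}x_jx_i^{\,r}=0 .
\label{serre}
\end{equation}
Moving all functions to the right, we get
$x_i^{n-r}x_jx_i^r=m_r\Phi_r$ with $\Phi_r\in\cO$ invertible. The word with
index $r+1$ arises from the word with index $r$ by replacing
\[
x_ix_j=E_iE_j\,\tau_j(f_i)f_j\qquad\text{with}\qquad
x_jx_i=E_jE_i\,\tau_i(f_j)f_i
\]
immediately to the left of $x_i^r$. Since the translations commute,
\[
\Phi_{r+1}/\Phi_r=\tau_i^r(\varphi),\qquad\qquad
\varphi:=\frac{\tau_i(f_j)\,f_i}{\tau_j(f_i)\,f_j}.
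\]
Thus (\ref{serre}) becomes
\begin{equation}
\sum_{r=0}^nm_rc_r=0,\qquad\qquad
c_r=(-1)^r\binom nr\prod_{l=0}^{r-1}\tau_i^l(\varphi).
\label{rel}
\end{equation}

Next we show that $\varphi$ is a constant. Apply $\Delta$ to (\ref{rel}) and
take the component in $A_{\alpha_j+n\alpha_i}\ot A_0$. By (\ref{skew}) this
gives $\sum_r(m_r\ot1)\Delta c_r=0$. Subtract (\ref{rel})$\,\ot1$. Since
$c_0=1$, we are left with
\[
\sum_{r=1}^n(m_r\ot1)(\Delta c_r-c_r\ot1)=0 .
\]
By (\ref{bases}), $\Delta c_r=c_r\ot1$, that is, $c_r\in R$. In particular
$\varphi=-c_1/n\in R$, and
\begin{equation}
c_r=(-\varphi)^r\binom nr .
\label{cr}
\end{equation}

Now take the component in $A_{\alpha_j+(n-1)\alpha_i}\ot A_{\alpha_i}$. For
a word, it is the sum of all ways of replacing one letter $E_i$ by $G_i$,
tensored with $E_i$. Write $q=q_{ii}$, $p=q_{ij}$ and
$(l)_q=1+q+\dots+q^{l-1}$, with $(0)_q=0$. After moving $G_i$ to the right,
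this component of $\Delta m_r$ reads
\[
\big[\,p\,q^r(n-r)_q\,w_r+(r)_q\,w_{r-1}\big]\,G_i\ot E_i .
\]
The $w_s$ are independent, so (\ref{rel}) implies
\[
c_s\,p\,q^s(n-s)_q+c_{s+1}(s+1)_q=0,\qquad 0\le s\le n-1 .
\]
By (\ref{cr}), the equations with $s=0$ and $s=n-1$ are
\[
p\,(n)_q=n\varphi,\qquad\qquad n\,p\,q^{n-1}=\varphi\,(n)_q .
\]
Eliminating $\varphi$ we obtain
\begin{equation}
q^{1-n}\,(n)_q^{\,2}=n^2 .
\label{final}
\end{equation}
But $q=e^t$ with $t=h(\alpha_i,\alpha_i)+O(h^2)\neq0$, and the left-hand
side of (\ref{final}) equals
\[
\frac{\sinh^2(nt/2)}{\sinh^2(t/2)}
=n^2\Big(1+\frac{n^2-1}{12}\,t^2+O(t^4)\Big).
\]
For $n\ge2$ this is a contradiction. $\Box$

\medskip
{\it Remark 1.} The Drinfel'd--Jimbo algebra $U_h\g$ is isomorphic to
$(U\g)[[h]]$ and contains $U_h\bo$. So the existence of a deforming map is
not inherited by Hopf subalgebras, already for $\g=sl(3)$.

\section{Deforming maps: the low-dimensional case}
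\label{low}

We start with the positive statement. For the nonabelian two-dimensional Lie
algebra it also follows from the rigidity of its enveloping algebra
\cite{BMP}.

\begin{prop}\label{prop3}
Every QUE algebra $A$ of dimension at most two has a deforming map.
\end{prop}

{\it Proof.} Let $A/hA=U\mathfrak l$. If $A$ is commutative, any lift of a
basis of $\mathfrak l$ gives an isomorphism $(S\mathfrak l)[[h]]\to A$. This
covers $\dim\mathfrak l\le1$. Assume now that $\dim\mathfrak l=2$ and that
$A$ is not commutative.

Let $k\ge0$ be the largest integer such that all commutators lie in $h^kA$.
Define a bracket on $U\mathfrak l$ by
$\{a,b\}=h^{-k}[\tilde a,\tilde b]$ mod $h$, where $\tilde a,\tilde b$ are
lifts. If $k=0$, this is the commutator, and $\mathfrak l$ is nonabelian. If
$k>0$, then $\mathfrak l$ is abelian and $\{\,,\}$ is a nonzero Poisson
bracket on $S\mathfrak l$. The coproduct preserves it, so the bracket of two
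primitive elements is primitive. In both cases $\mathfrak l$ has a basis
$x,y$ with $\{x,y\}=y$.

Suppose that lifts $X,Y$ of $x,y$ satisfy $h^{-k}[X,Y]=Y+h^su$ with
$s\ge1$. For $X'=X+h^s\tilde a$ and $Y'=Y+h^s\tilde b$ we have
\[
h^{-k}[X',Y']-Y'\equiv h^s\big(u+\{a,y\}+\{x,b\}-b\big)\pmod{h^{s+1}} .
\]
The map $(a,b)\mapsto\{a,y\}+\{x,b\}-b$ is onto $U\mathfrak l$. Indeed,
$b=x^ly^r$ contributes $(r-1)x^ly^r$, which gives all monomials with
$r\ne1$. A polynomial $a(x)$ contributes $a'(x)y$ if $k>0$, and
$[a(x)-a(x-1)]y$ if $k=0$, which gives those with $r=1$.

We can therefore raise $s$ indefinitely. In the limit we obtain lifts with
$[X,Y]=h^kY$. They span a Lie algebra $L$, and the map $\U L\to A$ is
bijective modulo $h$, hence bijective. $\Box$

\medskip
For the negative statement, let $B$ be the $h$-adically complete algebra
with generators $H,E,F$ and relations
\begin{equation}
[H,E]=E,\qquad [H,F]=-F,\qquad [E,F]=2\sinh(h/2)\,\sinh(hH).
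\label{B}
\end{equation}
Modulo each power of $h$ the last right-hand side is a polynomial in $H$.
The quotient is then an iterated Ore extension, as for the algebras of
Ref.~\cite{Sm}. Hence the monomials $F^aH^bE^c$ form a topological basis of
$B$. Declare $H$ primitive and set
\begin{equation}
\Delta E=E\ot e^{hH/2}+e^{-hH/2}\ot E,\qquad
\Delta F=F\ot e^{hH/2}+e^{-hH/2}\ot F .
\label{DB}
\end{equation}
These formulae respect (\ref{B}), because the mixed terms in
$[\Delta E,\Delta F]$ cancel and
\[
\Delta\sinh(hH)=\sinh(hH)\ot e^{hH}+e^{-hH}\ot\sinh(hH).
\]
The counit kills the generators, and the antipode sends $H,E,F$ to
$-H$, $-e^{h/2}E$, $-e^{-h/2}F$. So $B$ is a QUE algebra of dimension three.

The last relation in (\ref{B}) says that
\begin{equation}
Z:=FE+\cosh\big(h(H+\tfrac12)\big)=EF+\cosh\big(h(H-\tfrac12)\big).
\end{equation}
Using both expressions, one sees that $Z$ is central.

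\begin{lemma}\label{lem3}
The centre of $B$ is $\C[Z][[h]]$. For every $n\ge1$ there is a $B$-module
$V_n$, free of rank $n$ over $R$, such that $V_n\ot_RK$ is absolutely
irreducible and $Z$ acts by $\cosh(hn/2)$.
\end{lemma}

{\it Proof.} The centralizer of $H$ is the closed span of the monomials
$F^aH^bE^a$. Modulo $h$ it is the polynomial ring in $H$ and $FE$, and
$Z\equiv FE+1$. So this centralizer is $\C[H,Z][[h]]$. Since $B$ is a
domain, an element $g(H,Z)$ commutes with $E$ if and only if
$g(H,Z)=g(H-1,Z)$. Order by order in $h$, this means that $g$ does not depend
on $H$.

Define $V_n$ on a basis $v_0,\dots,v_{n-1}$, with $v_{-1}=v_n=0$, by
\begin{gather*}
Hv_l=\Big(\frac{n-1}2-l\Big)v_l,\qquad\qquad Fv_l=v_{l+1},\\
Ev_l=\Big[\cosh\frac{hn}2-\cosh\frac{h(n-2l)}2\Big]v_{l-1}.
\end{gather*}
Both expressions for $Z$ act by $\cosh(hn/2)$, so the relations hold. The
eigenvalues of $H$ are distinct, and the coefficient in $Ev_l$ is nonzero
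for $0<l<n$. This gives absolute irreducibility. $\Box$

\begin{theorem}\label{thm2}
All QUE algebras of dimension $d$ have deforming maps if and only if
$d\le2$. For $d\ge3$ a counterexample is
\[
B_d=B\ot\C[y_1,\dots,y_{d-3}][[h]],
\]
where the $y_l$ are central and primitive.
\end{theorem}

{\it Proof.} In view of Proposition~\ref{prop3}, it remains to exclude an
isomorphism $B_d\cong\U L$. Suppose there is one. Then $L$ has rank $d$.

The ideal $J_1$ of $B_d$ contains $E$ and $F$. It also contains $H$, because
$[E,F]$ is $h^2H$ times an invertible element. Hence
$B_d/J_1=\C[y_1,\dots,y_{d-3}][[h]]$. By Lemma~\ref{lem1}, $\ab$ has rank
$d-3$. So $\s:=[L_K,L_K]$ has dimension three.

Let the $y_l$ act on $V_n$ by zero. The algebras $UL$ and $\U L$ have the
same image in $\mathrm{End}_RV_n$, since every submodule of the latter is
closed. Thus $V_n\ot K$ is an absolutely irreducible $L_K$-module of
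dimension $n$. By Lie's theorem $L_K$ is not solvable. Therefore $\s$ is not
solvable, and it is a form of $sl(2)$.

All derivations of $\s$ are inner, so $L_K$ is the direct sum of $\s$ and
its centralizer. The centralizer is isomorphic to $L_K/\s$, hence abelian
and central. It follows that $V_n\ot K$ is absolutely irreducible for $\s$.
The Casimir element $\Omega$ of the Killing form of $\s$ is central in
$U(L_K)$, and it acts on $V_n\ot K$ by $(n^2-1)/8$.

Choose $N\ge2$ with $h^N\Omega\in UL$. The image of $h^N\Omega$ under the
surjection $B_d\to B$, $y_l\mapsto0$, is central. By Lemma~\ref{lem3} it
equals $\sum_{r\ge0}h^rP_r(Z)$ for some {\it polynomials} $P_r$. Evaluating
on $V_n$ we find
\begin{equation}
\sum_{r\ge0}h^rP_r\big(\cosh(hn/2)\big)=h^N\,\frac{n^2-1}8,
\qquad n=1,2,\dots
\label{spec}
\end{equation}
Consider the power series in two variables
\[
\Psi(h,t)=\sum_{r\ge0}h^{r+2}P_r\big(\cosh(t/2)\big)-h^N\,\frac{t^2-h^2}8
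\ \in\ \C[[h,t]].
\]
Equation (\ref{spec}) says that $\Psi(h,nh)=0$ for all $n\geq1$. Each
homogeneous component of $\Psi$ thus vanishes on infinitely many lines, so
$\Psi=0$. The coefficient of $h^N$ gives
\[
P_{N-2}\big(\cosh(t/2)\big)=t^2/8 .
\]
Both sides are entire functions of $t$. The left one is periodic and the
right one is not, a contradiction. $\Box$

\medskip
{\it Remark 2.} The two obstructions are of different kinds. The one in
Theorem~\ref{thm1} applies to all quantizations of a given Lie bialgebra.
The one in Theorem~\ref{thm2} does not: if we replace the last relation in
(\ref{B}) by $[E,F]=0$ and keep (\ref{DB}), we obtain a second quantization
of the same Lie bialgebra, and this one is an enveloping algebra. In general,
therefore, the classical limit does not decide whether a deforming map
exists.

\end{document}
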